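\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Skew standard tableaux up to a boundary term]{The number of standard tableaux of skew shape up to a boundary term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
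For every skew shape $\la/\mu$ with $N$ cells, we prove that $\log(f^{\la/\mu}/N!)$ differs from its scaling limit by at most an absolute constant times the number of rows and columns. The order of this error is optimal. This gives the sharp rate of convergence in a theorem of Morales, Pak and Tassy. We also give a closed formula for the limit for a dense class of polygonal shapes, and evaluate the constant for thick ribbons.
\end{abstract}
\maketitle

\section{Introduction}

For straight shapes, the hook-length formula gives very precise asymptotics for the number of standard Young tableaux. For general skew shapes the known asymptotics come from variational principles, which identify the leading terms but do not estimate the remainder. In this paper we find the order of the remainder, for all skew shapes at once.

\subsection{Main results}
Let $f^{\nu}$ be the number of standard Young tableaux of skew shape $\nu=\la/\mu$. Confirming a conjecture from~\cite{MPP}, Morales, Pak and Tassy~\cite{MPT} proved that
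\begin{equation}\label{eq:MPT}
\log f^{\nu^{(N)}}=\tfrac12N\log N+c(\psi/\phi)\,N+o(N)
\end{equation}
when $\nu^{(N)}$ has a \emph{strongly stable} limit shape $\psi/\phi$ of area one. This means that the two diagrams lie between the dilations of $\psi$, respectively $\phi$, by the factors $\sqrt N\pm O(1)$. Sun~\cite{Sun} obtained another variational description from the bead model, and Gordenko~\cite{Gor} conjectured that it persists under weaker convergence of shapes. Guionnet and Huang~\cite{GH} treated skew Jack and Macdonald polynomials. All these results concern the leading order only. Character bounds~\cite{DF,Tey} give finer information, but only when $\mu$ is much smaller than $\la$.

Put $V(\nu):=f^\nu/|\nu|!$, and let $p(\nu)$ be the number of nonempty rows plus the number of nonempty columns of $\nu$. Let $k\nu$ be the shape obtained by replacing each cell with a $k\times k$ block.

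\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every skew shape $\nu$, the limit
\[
S(\nu):=\lim_{k\to\infty}\bigl(k^{-2}\log V(k\nu)+|\nu|\log k\bigr)
\]
exists, and
\[
\bigl|\log V(\nu)-S(\nu)\bigr|\le C\,p(\nu).
\]
The order is optimal: for every staircase the left side is at least $p(\nu)/20$.
\end{theorem}

There is no hypothesis on $\nu$. The shape can be unbalanced, disconnected or irregular at all scales. When $p(\nu)=O(\sqrt N)$, the error is $O(\sqrt N)$.

The function $S$ extends continuously to all bounded limit shapes (see \S\ref{ss:proofs}). This gives the following form of~\eqref{eq:MPT}, in which limit shapes are viewed as subsets of the plane.

\begin{corollary}\label{cor:rate}
Let $\phi\subseteq\psi\subseteq[0,s]^2$ be limit shapes such that $\psi/\phi$ has area one. Let $\la/\mu$ have $n$ cells, with $\la/\sqrt n\subseteq[0,s]^2$. Suppose that the symmetric differences of $\la/\sqrt n$ with $\psi$, and of $\mu/\sqrt n$ with $\phi$, have area at most $\e\le\frac12$. Then, with $c(\psi/\phi)=S(\psi/\phi)-1$,
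\[
\Bigl|\frac1n\Bigl(\log f^{\la/\mu}-\frac12n\log n\Bigr)-c(\psi/\phi)\Bigr|\le C_s\Bigl(\frac1{\sqrt n}+\e\log\frac1\e\Bigr).
\]
In particular, the error $o(N)$ in~\eqref{eq:MPT} is $O(\sqrt N\log N)$, and this is best possible.
\end{corollary}

For a dense class of polygons, Theorem~\ref{thm:closed} gives $S$ in closed form, in terms of the unique solution of a finite system of equations.

\subsection{Thick ribbons}
Let $\nu_k=(2k-1,\ldots,2,1)/(k-1,\ldots,2,1)$. This is the running example of the survey~\cite{Pak}. Its constant in~\eqref{eq:MPT} was known to lie between $-0.2368$ and $-0.1648$, and its exact value is left open in~\cite{MPT}. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $\kappa$.

\begin{theorem}\label{thm:ribbon}
Let $\kappa=0.8592\ldots$ be the unique root in $(0,1)$ of $\mathbf E/\mathbf K=1-\kappa/2$, and let $N=|\nu_k|$. Then $\log f^{\nu_k}=\frac12N\log N+c_*N+O(\sqrt N)$, where
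\[
c_*=\frac12\log\frac{3e}2+\log\frac{\mathbf K}{2\pi}+\frac32\log(1+\kappa)+\frac16\log(1-\kappa)-\frac13\log(4\kappa)=-0.1842\ldots
\]
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{s:back} contains notation and classical facts. In Section~\ref{s:param} we attach two holomorphic functions and an energy to a polygon, and state their properties. The proofs are postponed to Section~\ref{s:analytic}. In Section~\ref{s:count} we show that the energy, corrected by the hook-length formula, nearly satisfies the branching rule for $f^{\la/\mu}$, and that the errors add up to $O(p)$. Section~\ref{s:final} has final remarks.

The holomorphic functions are a form of the complex Burgers description of limit shapes, due to Matytsin~\cite{Mat} for matrix integrals and to Kenyon and Okounkov~\cite{KO} for dimers. Working in a uniformizing coordinate follows Kenyon and Prause~\cite{KP}, who also discuss Young tableaux. We prove everything that we need about these functions, and we do not use any variational principle.

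\section{Background and notation}\label{s:back}

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants, unless stated otherwise.

\subsection{Profiles and polygons}
The cell $(i,j)$ is the square $[i-1,i]\times[j-1,j]$ in the $(X,Y)$-plane. All diagrams lie in a rectangle $\square=[0,a]\times[0,b]$ with integer sides, and $p:=a+b$. We also use the \emph{abscissa} $x=X-Y$ and the height $(X+Y)/2$.

A \emph{profile} is a piecewise linear height function $h$ on $[-b,a]$ with $|h'|\le\frac12$, whose graph joins $(X,Y)=(0,b)$ to $(a,0)$. Put $\rho:=\frac12-h'\in[0,1]$, so that $dX=(1-\rho)\,dx$ and $dY=-\rho\,dx$ along the graph. The boundary of a diagram $\gamma$ is a profile $h_\gamma$. For example, $h_\varnothing=|x|/2$.

A \emph{polygon} is a pair $\Omega=(h^+,h^-)$ of an outer and an inner profile whose \emph{thickness} $d:=h^+-h^-$ is positive on $(-b,a)$. Its area is $|\Omega|=\int d\,dx$. Let $\cP^+$ and $\cP^-$ be the convex sets of polygons with $0<\rho^+<1$, respectively $0<\rho^-<1$, on every edge.

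\subsection{Straight shapes}
Extend a profile $h$ by $|x|/2$, write $h''=\sum_n\e_n\delta_{x_n}$, and put
\[
\Psi_h(z):=\prod_n(z-x_n)^{\e_n},\qquad S_0(h):=-\iint_{x<y}(1-\rho(x))\,\rho(y)\log(y-x)\,dx\,dy.
\]
The function $\Psi_h$ maps the upper half-plane to itself, has argument $\pi\rho$ on the real line, and equals $z+O_h(1/z)$ at infinity. If $u$ is a removable corner of $\gamma$ with abscissa $c$, the hook-length formula gives (see~\cite{Ker})
\begin{equation}\label{eq:sigma}
\sigma_u:=\frac{V(\gamma-u)}{V(\gamma)}=\lim_{z\to c}\,(c-z)\Psi_{h_\gamma}(z).
\end{equation}
The functional $-S_0$ is the hook integral of~\cite{LS,VK}. Integration by parts gives its first variation:
\begin{equation}\label{eq:S0var}
\dot S_0=-\int\log|\Psi_h(x)|\,\dot h(x)\,dx.
\end{equation}
Writing $\mathsf h(u)$ for the hook length, we have
\[
S_0(h_\gamma)-\log V(\gamma)=-\sum_{u\in\gamma}\iint_{[0,1]^2}\log\Bigl(1+\frac{s-s'}{\mathsf h(u)}\Bigr)\,ds\,ds'.
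\]
Each cell contributes a positive amount $O(\mathsf h(u)^{-2})$, and a corner contributes $\frac32-2\log2>\frac1{10}$. The hooks in a row are distinct, so
\begin{equation}\label{eq:HLF}
\tfrac1{10}\,\#\{\text{corners of }\gamma\}\le S_0(h_\gamma)-\log V(\gamma)\lesssim p.
\end{equation}

\subsection{Perturbing a skew shape}
The next lemma refines the usual chain and antichain bounds (cf.~\cite{MPP}).

\begin{lemma}\label{lem:perturb}
Put $G(\nu):=\log V(\nu)+|\nu|\log p$. For skew shapes $\la/\mu$ and $\la'/\mu'$ in $\square$, with $m=|\la\triangle\la'|+|\mu\triangle\mu'|$, we have
$|G(\la/\mu)-G(\la'/\mu')|\lesssim m\log(ep^2/m)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a skew shape in $\square$ with $l$ cells. Its diagonals are chains, its antidiagonals are antichains that can be filled one after another, and there are at most $p$ of each. Hence $(ep)^{-l}\le V(\xi)\le(ep/l)^l$. If $\nu$ is obtained by attaching $\xi$ to the outer or inner boundary of $\nu'$, then $f^{\nu'}f^\xi\le f^\nu\le\binom{|\nu|}{l}f^{\nu'}f^\xi$. Thus $|G(\nu)-G(\nu')|\le2l\log(ep^2/l)$. Now compare both given shapes with $(\la\cup\la')/(\mu\cap\mu')$.
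\end{proof}

\section{Conformal parametrization of polygons}\label{s:param}

\subsection{Definitions}
The \emph{vertices} of a polygon are its two endpoints and the breakpoints of $h^+$ and $h^-$. We allow fictitious breakpoints, at which the slope does not change. Let $c_v$ be the abscissa of a vertex $v$. Extend $d$ by zero and write $d''=\sum_v\e_v\delta_{c_v}$, where each breakpoint carries the contribution of its own profile. At both endpoints $\e_v>0$.

Let $\Sigma=\{\eta:0<\Im\eta<\pi\}$. We call $\R$ the \emph{outer line} and $\R+\ii\pi$ the \emph{inner line}. Choose $A>0$ and a real number $t_v$ for each breakpoint, increasing along each profile. The points $t_v$, respectively $t_v+\ii\pi$, cut the two lines into intervals, one for each edge.

Put $\zeta_v=\pm e^{t_v}$ for a breakpoint of $h^\pm$, and $\zeta_v=0$ for the left endpoint. Let $F$ be the holomorphic function on $\Sigma$ with
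\begin{equation}\label{eq:F}
|F(\eta)|=A\,{\prod_v}'\,|e^\eta-\zeta_v|^{\e_v},\qquad \arg F=\pi\rho^\pm\ \text{ on these intervals.}
\end{equation}
Here and below, a prime means that the right endpoint is omitted. The function $F$ takes values in the upper half-plane and decays exponentially at both ends of $\Sigma$. By the Herglotz representation, $F=z-w$, where
\begin{equation}\label{eq:zw}
z(\eta)=-b+\int\frac{d\beta(s)}{1+e^{s-\eta}},\qquad w(\eta)=-b+\int\frac{d\alpha(s)}{1-e^{s-\eta}}.
\end{equation}
Here $\alpha$ and $\beta$ are the boundary measures $\frac1\pi\Im F$ on the outer and the inner line. They have equal mass, and they have atoms at the poles of $F$. In $\Sigma$ we have $\Im z>0>\Im w$. The function $z$ is real analytic and increasing on the outer line, and so is $w$ on the inner line.

\begin{definition}
These data \emph{parametrize} $\Omega$ if $z(t_v)=c_v$ at all outer breakpoints, $w(t_v+\ii\pi)=c_v$ at all inner breakpoints, and $z(+\infty)=a$.
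\end{definition}

Given a parametrization, we regard functions on the outer line as functions of $x=z$, and functions on the inner line as functions of $x=w$. Write $\langle u,v\rangle:=\int u^+v^+\,dx-\int u^-v^-\,dx$, where $\pm$ refers to the two sides. The \emph{energy} of $\Omega$ is
\[
\cE(\Omega):=\tfrac12|\Omega|-\tfrac12\langle\log|F|,\,h-xh'\rangle.
\]
For $x=z(t)$ and $y=z(s)$, we put
\begin{gather*}
R:=z'(t),\quad M:=w'(t+\ii\pi),\quad L:=|F(t+\tfrac{\ii\pi}2)|,\quad z^*:=z(t+\tfrac{\ii\pi}2),\quad q:=F/\Psi_{h^+}(z),\\
\cK(x,y):=\frac1{4z'(t)z'(s)\sinh^2\frac{t-s}2},\qquad B(x,y):=\frac1{(x-y)^2}-\cK(x,y).
\end{gather*}
Let $P(t)$ be the point of the outer boundary with abscissa $z(t)$. Let $Q(t)$ be the point of the inner boundary with abscissa $w(t+\ii\pi)$. Finally, put $D:=w(t+\ii\pi)-z(t)$.

\subsection{Properties}
Everything in this subsection is proved in Section~\ref{s:analytic}.

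\begin{proposition}\label{prop:param}
Every $\Omega\in\cP^+\cup\cP^-$ has a parametrization, unique up to real translations of $\eta$. Moreover:
\begin{enumerate}
\item[(a)] The measure $m:=z'\alpha$ has total mass $|\Omega|$.
\item[(b)] We have $\cE(k\Omega)=k^2(\cE(\Omega)-|\Omega|\log k)$ and $\cE(h,h_\varnothing)=S_0(h)$. The energy is invariant under rotation of $\square$ by $180$ degrees.
\item[(c)] Along a line segment in $\cP^+$ or in $\cP^-$, the parametrization varies smoothly, and $\dot\cE=-\langle\log|F|,\dot h\rangle$. If $\dot h^-=0$, then on the outer side, with derivatives taken at fixed $x$,
\[
(\log q)^{\textstyle\cdot}=\int B(x,y)\dot h^+(y)\,dy,\qquad(\log|F|)^{\textstyle\cdot}=-\int\cK(x,y)\dot h^+(y)\,dy.
\]
The second formula is for $x$ outside the support of $\dot h^+$.
\item[(d)] If $\Omega_0,\Omega_1$ both lie in $\cP^+$ or both lie in $\cP^-$, then
$|\cE(\Omega_1)-\cE(\Omega_0)|\le C(\Omega_0)\max_\pm\|h_1^\pm-h_0^\pm\|_\infty$.
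\end{enumerate}
\end{proposition}

The next lemma says that $q$ is smooth on the scale $R$.

\begin{lemma}\label{lem:local}
For every parametrized polygon, $q$ is positive and real analytic on the outer line. There we have
\begin{gather*}
|\partial_xR|\le1,\qquad|\partial_x\log q|+|\partial_x\log L|\lesssim R^{-1},\qquad|\partial_x^2\log q|\lesssim R^{-2},\qquad0\le B(x,y)\lesssim\min\{R^{-2},|x-y|^{-2}\},\\
L\asymp|D|+R+M,\qquad|z^*-x|\asymp\Im z^*\asymp R,\qquad q\asymp L/|\Psi_{h^+}(z^*)|.
\end{gather*}
\end{lemma}

The scale $R$ can be much smaller than the thickness. The following lemma shows that this forces a long, nearly straight piece of the inner boundary to point towards $P$.

\begin{lemma}\label{lem:geom}
There is an absolute constant $\e_0>0$ such that the following hold for every parametrized polygon and every $t$.
\begin{enumerate}
\item[(a)] $|P-Q|\lesssim L$. In particular, $d(x)\lesssim L$ for all $x$ between $z(t)$ and $w(t+\ii\pi)$, inclusive.
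\item[(b)] Suppose that $R\le\e_0L$ and $D\ge0$, and put $\tau:=RM/L$. Then
\begin{equation}\label{eq:topslope}
\int_{t-1}^{t+1}\bigl(1-\rho^+(z(s))\bigr)\,ds\lesssim M/L.
\end{equation}
Moreover, the inner boundary contains an arc $\Gamma$ on which $|X-X_P|\lesssim\tau$ and $Y_P-Y\asymp L$. The extent of $\Gamma$ in the direction $Y$ is $\gtrsim M$, and it exceeds the extent in the direction $X$.
\end{enumerate}
\end{lemma}

The reflection $x\mapsto-x$ gives the analogue of (b) for $D\le0$, with $X$ and $Y$ exchanged.

\begin{theorem}\label{thm:closed}
For every $\Omega\in\cP^+\cup\cP^-$, we have
\[
S(\Omega)=\cE(\Omega)=|\Omega|\Bigl(\frac32-\log A\Bigr)-\frac12{\sum_{v<v'}}'\,\e_v\e_{v'}(c_v-c_{v'})^2\log|\zeta_v-\zeta_{v'}|,
\]
where the sum is over unordered pairs of distinct vertices.
\end{theorem}

\section{From polygons to standard Young tableaux}\label{s:count}

\subsection{The approximate solution}
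Fix $\mu\subseteq\la\subseteq\square$ with $\mu_1=b$ and $\mu'_1=a$. Let $h_*$ be the linear profile, and put
\[
h^\delta:=(1-\delta-\delta^2)\,h_\mu+\delta\,h_\varnothing+\delta^2h_*.
\]
For small $\delta>0$, this profile has $0<\rho<1$ and lies strictly below $h_\mu$ on $(-b,a)$. In this section $o(1)$ refers to $\delta\to0$, with $\la$ and $\mu$ fixed. The slopes of $h^\delta$ and $h_\mu$ differ by $o(1)$. Each point of the graph of $h^\delta$ is a point of the boundary of $\mu$ shifted by $(-s,-s)$, where $0\le s=o(1)$.

For $\mu\subseteq\gamma\subseteq\la$, put $\Omega_\gamma:=(h_\gamma,h^\delta)\in\cP^-$ and $W(\gamma):=\cE(\Omega_\gamma)-S_0(h_\gamma)$. The measure $m$ of $\Omega_\gamma$ consists of atoms at the corners $u$ of $\gamma$. By~\eqref{eq:sigma}, the atom at a corner with abscissa $c$ is
\[
m_u=\lim_{x\to c}(c-x)F=\sigma_u\,q(c).
\]
Since $\cK>0$, Proposition~\ref{prop:param}(c) shows that
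\begin{equation}\label{eq:mono}
\text{an atom of $m$ increases when $h^+$ is lowered away from it.}
\end{equation}

Let $u=(i,j)\notin\mu$ be a corner of $\gamma$. Put $c=i-j$ and $\Lambda(x):=\max\{1-|x-c|,0\}$. The polygons $(h_\gamma-\theta\Lambda,h^\delta)$, $0\le\theta\le1$, join $\Omega_\gamma$ to $\Omega_{\gamma-u}$. We mark their quantities with a subscript $\theta$. By~\eqref{eq:S0var} and Proposition~\ref{prop:param}(c),
\begin{equation}\label{eq:err}
W(\gamma-u)-W(\gamma)=\log q_0(c)+e(\gamma,u),\qquad e(\gamma,u):=\int_0^1\!\!\int\Lambda(x)\log\frac{q_\theta(x)}{q_0(c)}\,dx\,d\theta,
\end{equation}
and $\partial_\theta\log q_\theta(x)=-\int B_\theta(x,y)\Lambda(y)\,dy\le0$.

\subsection{Removing one cell}

\begin{lemma}\label{lem:cell}
There is a function $g\ge0$ on the cells of $\la/\mu$ with $\sum_ug(u)\lesssim p$, such that $|e(\gamma,u)|\le g(u)$ for all $\gamma$ and $u$ as above, once $\delta$ is small enough.
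\end{lemma}

\begin{proof}
\emph{Step 1: cells with large $R$.} Suppose that $R_\theta(c)\ge r\ge2$ for all $\theta$. Then $R_\theta\ge r/2$ on the support of $\Lambda$. By Lemma~\ref{lem:local}, both $\partial_x^2\log q_\theta$ and $\partial_\theta\log q_\theta$ are $O(r^{-2})$ there. Since $\Lambda$ is symmetric about $c$ and has integral one, $|e(\gamma,u)|\lesssim r^{-2}$.

\smallskip
\emph{Step 2: few cells can have small $R$.} Put $\mu_i=b$ for $i\le0$, and $J_s(i):=1+\mu_{i-s}-\mu_{i+s}$. Then $\sum_{i=1}^aJ_s(i)\le2sp$. Let $C_1$ be a large absolute constant. For $r\ge2$, let $\cB_r$ be the set of cells $(i,j)\in\la/\mu$ that satisfy one of the following:
\begin{itemize}
\item the cell is among the first $C_1r$ cells of $\la/\mu$ on its diagonal;
\item $j-\mu_i\le C_1rJ_s(i)/s$ for some $s\in\{1,2,4,\ldots\}$ with $s\le C_1r$;
\item the transpose of the previous condition.
\end{itemize}
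Summing over diagonals, rows and columns gives $|\cB_r|\lesssim p\,r\log r$. We claim that if $R_\theta(c)\le r$ for some $\theta$, then $u\in\cB_r$.

Apply Lemma~\ref{lem:geom} at $x=c$. If $R>\e_0L$, then $d(c)\lesssim r$ and the first condition holds. Otherwise we may assume $D\ge0$, by symmetry. The function $1-\rho^+$ equals $1-\theta$ on $(c-1,c)$ and $\theta$ on $(c,c+1)$. So the left side of~\eqref{eq:topslope} is $\gtrsim1/r$, and $L\lesssim rM$. Also $L\le rM/\tau$. Hence $L\lesssim rM/(1+\tau)$.

Choose a power of two $s\asymp1+\tau$ such that $|X-i|\le s-2$ on $\Gamma$. Then $s\lesssim r$, and $\mu_{i+s}-o(1)\le Y\le\mu_{i-s}$ on $\Gamma$. It follows that $M\lesssim J_s(i)$, and
\[
j-\mu_i\lesssim L+J_s(i)\lesssim rJ_s(i)/s.
\]
This proves the claim.

For $u\notin\cB_2$, let $r(u)$ be the least power of two with $u\in\cB_{r(u)}$. Steps 1 and 2 give $|e(\gamma,u)|\lesssim r(u)^{-2}$, and $\sum_ur(u)^{-2}\lesssim p\sum_{n\ge1}n2^{-n}\lesssim p$. For $u\in\cB_2$ we will show that
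\begin{equation}\label{eq:bad}
|e(\gamma,u)|\lesssim\omega(u):=1+\log\frac{j-\mu_{i+1}}{j-\mu_i}+\log\frac{i-\mu'_{j+1}}{i-\mu'_j}.
\end{equation}
This suffices. Indeed, put $J=\mu_i-\mu_{i+1}$. The first logarithm is less than one when $j-\mu_i>J$, and its sum over the other cells of row $i$ is at most $\sum_{l\le J}\log(2J/l)\lesssim J$. The same applies to columns, so $\sum_{u\in\cB_2}\omega(u)\lesssim|\cB_2|+p\lesssim p$.

\smallskip
\emph{Step 3: the upper bound in~\eqref{eq:bad}.} The function $\Psi_\theta:=\Psi_{h_\gamma-\theta\Lambda}$ is a product of powers of $z-n$, $n\in\Z$, and the partial sums of the exponents lie in $[0,1]$. Also $\Psi_\theta/\Psi_0=(1-(z-c)^{-2})^{-\theta}$. Abel summation over the distant factors and~\eqref{eq:sigma} give
\begin{equation}\label{eq:Psi}
\bigl|\log|\Psi_\theta(z)|-\log\sigma_u\bigr|\lesssim1+|\log\dist(z,\Z)|\qquad\text{for }|z-c|\lesssim1.
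\end{equation}
The total mass of $m_\theta$ decreases with $\theta$, while the atoms at the other corners increase by~\eqref{eq:mono}. Hence the mass of $m_\theta$ on $(c-1,c+1)$ is at most $m_u$. For $0<\theta<1$, its density there is $\frac1\pi|F_\theta|\sin\pi\theta$. By Jensen's inequality,
\[
\int\Lambda\log|F_\theta|\,dx\le\log\frac{\pi m_u}{\sin\pi\theta}.
\]
Together with~\eqref{eq:Psi} and $m_u=\sigma_uq_0(c)$, this gives $e(\gamma,u)\le O(1)$.

\smallskip
\emph{Step 4: the lower bound in~\eqref{eq:bad}.} Let $|x-c|<1$ and $\theta<1$. The point $P$ with abscissa $x$ lies in the cell $u$. Its distance from the lines $X=i-1$ and $Y=j-1$ is at least $(1-\theta)\Lambda$, and its distance from the lines $X=i$ and $Y=j$ is at least $\theta\Lambda$. In particular, $L\gtrsim d\ge(1-\theta)\Lambda$.

Suppose that $R\le c_0(1-\theta)\Lambda$, where $c_0$ is a small absolute constant. Then Lemma~\ref{lem:geom}(b) applies, say with $D\ge0$. The arc $\Gamma$ must contain a point $Q'$ that comes from an edge of $\mu$ on some line $X=n$, so that $n-o(1)\le X_{Q'}\le n$. Since $|X_{Q'}-X_P|\lesssim\tau\lesssim R$, we get $n=i$. Thus
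\[
\theta\Lambda\le O(R)+o(1),\qquad\mu_{i+1}-o(1)\le Y_{Q'}\le\mu_i,\qquad L\asymp Y_P-Y_{Q'}.
\]
Taking into account the case $D\le0$, we obtain two facts.
\begin{enumerate}
\item[(A)] $R\gtrsim\min\{(1-\theta)\Lambda,\ \theta\Lambda-o(1)\}$.
\item[(B)] If $\theta\le\frac12$, $|x-c|\le\frac12$ and $R\le c_0/4$, then $\log L\in I$. Here $I$ is a fixed union of two intervals, of total length $O(\omega(u))$.
\end{enumerate}

Put $x_0=c+\frac12$. We first show that
\begin{equation}\label{eq:half}
\log q_{1/2}(x_0)\ge\log q_0(c)-O(\omega(u)).
\end{equation}
We use a simple remark. If a $C^1$ function on an interval of length at most one has derivative $O(1)$ whenever its value is outside a set $I'$, then its oscillation is at most $|I'|+O(1)$. Note also that Lemma~\ref{lem:local} and~\eqref{eq:Psi} give $\sigma_uq_\theta(x_0)\asymp L_\theta(x_0)$ whenever $R_\theta(x_0)\le3$.

Start at $\theta=0$. If $R_0(c)\ge2$, then $q_0(x_0)\asymp q_0(c)$. Otherwise $R_0(x_0)\le3$. The remark, applied to $\log L_0$ on $[c,x_0]$ with the help of (B), gives $\log L_0(x_0)\ge\log L_0(c)-O(\omega(u))$. By~\eqref{eq:zw}, every atom $\alpha(\{t\})$ is at most $4M(t)$, so $\sigma_uq_0(c)=m_u\le4RM\lesssim L_0(c)$. In both cases $\log q_0(x_0)\ge\log q_0(c)-O(\omega(u))$.

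Next, apply the remark to $\log(\sigma_uq_\theta(x_0))$ for $\theta\in[0,\frac12]$. Its derivative is $O(1)$ when $R\ge c_0/4$, and otherwise its value is within $O(1)$ of $I$. This proves~\eqref{eq:half}.

By (A), there is $\delta'=o(1)$ such that $R\gtrsim(1-\theta)\Lambda$ whenever $\theta\ge\frac12$ and $\Lambda\ge\delta'$. In this range, Lemma~\ref{lem:local} bounds both $|\partial_x\log q|$ and $|\partial_\theta\log q|$ by $O(1/R)$. For $\theta\le\frac12$ we have $q_\theta\ge q_{1/2}$. Therefore, for all $\theta<1$ and $\Lambda(x)\ge\delta'$,
\[
\log q_\theta(x)\ge\log q_{1/2}(x_0)-O\Bigl(\frac{1+|\log(1-\theta)|}{\Lambda(x)}\Bigr).
\]
The last term has integral $O(1)$ against $\Lambda\,dx\,d\theta$.

Finally, where $\Lambda<\delta'$, Lemma~\ref{lem:local} gives $q_\theta(x)\ge c_\la(1-\theta)\Lambda(x)\dist(x,\Z)$. Here $c_\la>0$ does not depend on $\delta$, and $q_0(c)$ is bounded above uniformly in $\delta$. So this region contributes at least $-o(1)$ to $e(\gamma,u)$. This proves~\eqref{eq:bad}.
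\end{proof}

\subsection{The number of standard Young tableaux}\label{ss:proofs}

\begin{proposition}\label{prop:compare}
For all sufficiently small $\delta$, we have $\log V(\la/\mu)=\cE(\Omega_\la)-\cE(\Omega_\mu)+O(p)$.
\end{proposition}

\begin{proof}
Put $U(\gamma):=V(\gamma/\mu)/V(\gamma)$. Removing the largest entry of a tableau gives
\begin{equation}\label{eq:branch}
|\gamma/\mu|\,U(\gamma)=\sum_u\sigma_u\,U(\gamma-u),
\end{equation}
where the sum is over the corners $u\notin\mu$ of $\gamma$.

If a corner of $\gamma$ belongs to $\mu$, then by~\eqref{eq:mono} its atom is at most the corresponding atom of $\Omega_\mu$. The latter is at most $|\Omega_\mu|=o(1)$. So Proposition~\ref{prop:param}(a) gives, with the same range of summation,
\begin{equation}\label{eq:flux}
|\gamma/\mu|+o(1)=\sum_u\sigma_u\,q(c_u).
\end{equation}
We claim that
\[
\Bigl|\log\frac{U(\gamma)}{U(\mu)}-W(\gamma)+W(\mu)\Bigr|\le g(\gamma)+o(1),\qquad\text{where }\ g(\gamma):=\sum_{u\in\gamma/\mu}g(u).
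\]
This is clear for $\gamma=\mu$. Assume it for all $\gamma-u$. By~\eqref{eq:err} and Lemma~\ref{lem:cell}, each $U(\gamma-u)$ equals $U(\mu)e^{W(\gamma)-W(\mu)}q(c_u)$, up to a factor $e^{\pm(g(\gamma)+o(1))}$. Substituting in~\eqref{eq:branch} and using~\eqref{eq:flux} proves the claim for $\gamma$. Now take $\gamma=\la$, and apply~\eqref{eq:HLF} to $\la$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete the empty rows and columns of $\nu$, and then add a full first row and column to both diagrams. This does not change any $V(k\nu)$, and we are in the setting above with $p=p(\nu)+2$.

Put $a_k:=k^{-2}\log V(k\nu)+|\nu|\log k$. The construction of $h^\delta$ commutes with dilation. So Proposition~\ref{prop:compare} for $k\nu$ and Proposition~\ref{prop:param}(b) give
\[
a_k=\cE(\Omega_\la)-\cE(\Omega_\mu)+O(p/k)
\]
for all small $\delta$, depending on $k$. Using the same $\delta$ for $k$ and $l$, we get $|a_k-a_l|\lesssim p/k+p/l$. Hence the limit exists, and $|a_1-S(\nu)|\lesssim p$.

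For a straight shape $\gamma$, applying~\eqref{eq:HLF} to $k\gamma$ shows that $S(\gamma)=S_0(h_\gamma)$. A staircase has $p(\gamma)/2$ corners, so the last assertion follows from~\eqref{eq:HLF}.
\end{proof}

By definition, $S(k\nu)=k^2(S(\nu)-|\nu|\log k)$. This rule defines $S$ on all skew shapes with rational corners. Apply Lemma~\ref{lem:perturb} to dilations and pass to the limit: the same inequality then holds with $S$ in place of $\log V$. Therefore $S$ extends continuously to all bounded limit shapes. The extension satisfies this inequality, and the scaling rule holds for all real $k>0$.

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Put $\nu=\la/\mu$. Theorem~\ref{thm:main} and Stirling's formula give
\[
\log f^\nu=\tfrac12n\log n-n+n\,S(\nu/\sqrt n)+O(s\sqrt n).
\]
We also have $|S(\nu/\sqrt n)-S(\psi/\phi)|\le C_s\,\e\log(1/\e)$, which proves the inequality.

For strongly stable shapes, $n=N+O(\sqrt N)$ and $\e=O(1/\sqrt N)$, with constants depending on the sequence. This gives the error $O(\sqrt N\log N)$. For squares of side $\lfloor\sqrt N\rfloor+2$, we have $\e=0$ and $n-N\asymp\sqrt N$, so this order is attained.
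\end{proof}

\subsection{Thick ribbons}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
The limit shape is $\Omega=\{X,Y\ge0:\ 1\le X+Y\le2\}\in\cP^+$. Here $a=b=2$ and $|\Omega|=\frac32$. The endpoints have $\e_v=\frac12$. The only breakpoints are inner ones, with $c_v=\pm1$ and $\e_v=-\frac12$.

Take $t_v=\pm T$, so that $F=\ii A\,(2\cosh\eta+2\cosh T)^{-1/2}$. With $\kappa=\tanh\frac T2$ and $y=\tanh\frac s2$, we have
\[
d\alpha=\frac{A\sqrt{1-\kappa^2}}{\pi}\,\frac{dy}{\sqrt{(1-y^2)(1-\kappa^2y^2)}}.
\]
The condition $z(+\infty)=2$ says that $\alpha$ has mass $4$, that is, $A=2\pi/(\mathbf K\sqrt{1-\kappa^2})$. Then
\[
w(\pm T+\ii\pi)=\pm\frac12\int\frac{\kappa-y}{1-\kappa y}\,d\alpha=\pm\frac{2(\mathbf K-\mathbf E)}{\kappa\,\mathbf K}.
\]
So these data parametrize $\Omega$ exactly when $\mathbf E/\mathbf K=1-\kappa/2$. The last fraction tends to $0$ as $\kappa\to0$ and to $2$ as $\kappa\to1$, so a root exists. It is unique by Proposition~\ref{prop:param}. Theorem~\ref{thm:closed} gives
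\[
S(\Omega)=\tfrac32\bigl(\tfrac32-\log A\bigr)+T-\tfrac12\log(2\sinh T).
\]

Let $\Omega_k$ be $\nu_k$ scaled by $2/(2k-1)$. Its profiles are within $O(1/k)$ of those of $\Omega$, and $(1-\theta)\Omega+\theta\Omega_k\in\cP^+$ for $\theta<1$. By Proposition~\ref{prop:param}(d), Theorem~\ref{thm:closed} and continuity, $S(\Omega_k)=S(\Omega)+O(1/k)$. Theorem~\ref{thm:main} now gives the expansion, with $c_*=\frac23S(\Omega)+\frac12\log\frac32-1$. It remains to substitute $e^T=(1+\kappa)/(1-\kappa)$.
\end{proof}

\section{Proofs of the analytic results}\label{s:analytic}

\subsection{Proof of Lemma~\ref{lem:local}}
By~\eqref{eq:zw},
\begin{equation}\label{eq:diff}
z(\eta)-z(\eta')=\int\frac{\sinh\frac{\eta-\eta'}2}{2\cosh\frac{\eta-s}2\cosh\frac{\eta'-s}2}\,d\beta(s),\qquad z'(\eta)=\int\frac{d\beta(s)}{4\cosh^2\frac{\eta-s}2}.
\end{equation}
On the real line this gives $z'\le p$, $|z''|\le z'$ and $|z'''|\lesssim z'$. In particular, $|\partial_xR|\le1$. For $0\le y\le\pi/2$, it gives
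\begin{equation}\label{eq:near}
|z'(t+\ii y)|\lesssim R(t),\qquad\Re z'(t+\ii y)>0,\qquad\Im z(t+\ii y)\asymp yR(t).
\end{equation}
For $0\le y<\pi$ we have $|\cosh\frac{s+\ii y}2|\asymp\min\{1,|s|+\pi-y\}\cosh\frac s2$, and therefore
\begin{equation}\label{eq:far}
|z(t+\ii y)-z(t)|\lesssim\frac{R(t)}{\pi-y},\qquad\int_{t-1}^{t+1}\!\!\int_0^\pi|z(s+\ii y)-z(s)|\,dy\,ds\lesssim R(t).
\end{equation}
The analogous estimates hold for $w$ and $M$, with the two lines exchanged. Thus $F(t+\frac{\ii\pi}2)=-D+O(R+M)$, and its imaginary part is $\asymp R+M$. This gives the bounds on $L$ and $z^*$.

If a holomorphic function has bounded imaginary part, then its derivative is bounded by a constant over the distance to the boundary. We apply this to $\log F$ on $\Sigma$, and also to $\log q$. The latter is real on the outer line, so it extends by reflection to $|\Im\eta|<\pi$, with imaginary part at most $\pi$ in absolute value. Since $\partial_x=R^{-1}\partial_t$, the bounds on $q$ and $\partial_x\log L$ follow.

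The Cauchy--Schwarz inequality in~\eqref{eq:diff} gives $B\ge0$, and clearly $B\le(x-y)^{-2}$. If $|t-s|\ge1$, then $|x-y|\gtrsim R$. If $|t-s|\le1$, then Taylor's formula gives $x-y=\sqrt{z'(t)z'(s)}\,(t-s)\bigl(1+O((t-s)^2)\bigr)$. In both cases $B\lesssim R^{-2}$. \qed

\subsection{Proof of Lemma~\ref{lem:geom}}
Put $G=w-z=-F$ and $\Phi(G)=G\log G-G$, with $\arg G\in[-\pi,0]$. Then $-\pi\,dX$ equals $\Im(\log G\,dz)$ on the outer line and $\Im(\log G\,dw)$ on the inner line. These two forms are related by $\log G\,dw-\log G\,dz=d\Phi(G)$. Both boundaries start at the same point, so Cauchy's theorem gives
\begin{equation}\label{eq:cross}
\pi\bigl(X_{P(t)}-X_{Q(t)}\bigr)=\Im\Bigl[\int_t^{t+\ii\pi/2}\log G\,dz+\Phi\bigl(G(t+\tfrac{\ii\pi}2)\bigr)+\int_{t+\ii\pi/2}^{t+\ii\pi}\log G\,dw\Bigr].
\end{equation}

(a) Replacing $\log G$ by $\log(G/L)$ throughout changes the bracket by a real number. On the vertical segment, $|\log(G/L)|\lesssim1+|\log(y(\pi-y))|$. By~\eqref{eq:near}, we get $|X_P-X_Q|\lesssim L$. Since $|D|\lesssim L$ and profiles are Lipschitz, (a) follows.

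(b) Translate the given point to $0$, and let $R,M,L$ denote the values there. These quantities change by bounded factors on $[-1,1]$. For $t\in[\frac12,1]$ we have $D(t)-D(0)\ge cM-O(R)$ with an absolute $c>0$. So $D(t)\asymp L$ if $\e_0$ is small.

On $[-1,1]$ we have $\pi(1-\rho^+)=-\arg(w-z)\le-\arg(w-z(1))$. The right side is a positive harmonic function in $\Sigma$. Its value at $1+\frac{\ii\pi}2$ is $O(M/L)$, because there $w-z(1)=D(1)+O(M)$. Its Poisson representation gives~\eqref{eq:topslope}. Consequently,
\begin{equation}\label{eq:XP}
|X_{P(t)}-X_{P(0)}|\lesssim\tau\qquad\text{for }|t|\le1.
\end{equation}

Fix $t\in[\frac12,1]$. Let $z_0=z(t)$ and $w_0=w(t+\ii\pi)$, and let $z_1,w_1$ be the values of $z,w$ at $t+\frac{\ii\pi}2$. Since $w_0-z_0>0$, the bracket in~\eqref{eq:cross} equals $I_1+I_2+I_3$ up to a real number, where
\begin{gather*}
I_1=\int_t^{t+\ii\pi/2}\log\frac{w-z}{w_0-z}\,dz,\qquad I_2=\int_{t+\ii\pi/2}^{t+\ii\pi}\log\frac{w-z}{w-z_0}\,dw,\\
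I_3=\Phi(w_1-z_1)-\Phi(w_0-z_1)-\Phi(w_1-z_0)+\Phi(w_0-z_0).
\end{gather*}
For $0\le y,y'\le\pi/2$, we have $|w(t+\ii\pi-\ii y')-z(t+\ii y)|\asymp L$. Indeed, this difference is $D(t)+O(R)+O(My')$, and its imaginary part is $\gtrsim My'$ in absolute value. Up to sign, $I_3$ is the integral of $dz\,dw/(w-z)$ over these pairs of points. Hence $|I_3|\lesssim\tau$.

Consider $I_2$, and put $y_0=C_2R/L$ with a large absolute constant $C_2$. Where $\pi-y\ge y_0$, the first bound in~\eqref{eq:far} shows that the logarithm is $O(|z-z_0|/L)$, and also $O(1)$. Where $\pi-y\le y_0$, the derivative bound for $\log G$ shows that it is $O(1+\log\frac{y_0}{\pi-y})$. Therefore
\[
|I_2|\lesssim\frac ML\Bigl(R+\int_0^\pi|z(t+\ii y)-z(t)|\,dy\Bigr).
\]
By the second bound in~\eqref{eq:far}, $\int_{1/2}^1|I_2|\,dt\lesssim\tau$. Exchanging the roles of $z$ and $w$ gives the same for $I_1$.

Together with~\eqref{eq:XP}, this yields $t_1\in[\frac12,\frac23]$ and $t_2\in[\frac56,1]$ with $|X_{Q(t_i)}-X_{P(0)}|\lesssim\tau$. Let $\Gamma$ be the arc from $Q(t_1)$ to $Q(t_2)$. Since $X$ is monotone along it, the same bound holds on all of $\Gamma$. The abscissa varies by $\asymp M$ along $\Gamma$, and it exceeds $z(0)$ by $\asymp L$. As $\tau\le\e_0M\lesssim\e_0L$, the remaining claims follow. \qed

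\subsection{Proof of Proposition~\ref{prop:param}}
We repeatedly move contours between the two lines and the midline $\ell=\R+\frac{\ii\pi}2$, using the exponential decay of $F$.

\smallskip
\emph{Identities.} From $\int_\ell\log F\,dF=\int_\ell\log^2F\,dF=0$, we get
\begin{equation}\label{eq:ident}
\int\rho^+\,dz=\int\rho^-\,dw,\qquad\langle\log|F|,1\rangle=\langle\log|F|,\rho\rangle=0.
\end{equation}
The first identity holds for arbitrary data. It says that the two boundaries described by $z$ and $w$ meet again at the abscissa $z(+\infty)$. So the condition $z(+\infty)=a$ follows from the equations at the breakpoints, and likewise to first order.

Integration by parts gives $\int_\ell\log F\,(z\,dz-w\,dw)=\int_\ell F\,dz$. Taking imaginary parts, we get $\int x(\rho^+-\rho^-)\,dx=\int z'\,d\alpha$. This is (a).

Dilation by $k$ multiplies $z$, $w$ and $F$ by $k$, and $\langle1,h-xh'\rangle=2|\Omega|$. This gives the scaling rule in (b). Rotation exchanges $\cP^+$ and $\cP^-$, and replaces $F(\eta)$ by $F(\ii\pi-\eta)$. It preserves $\cE$ by~\eqref{eq:ident}.

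\smallskip
\emph{Straight shapes.} Let $h^-=h_\varnothing$. Then $\beta$ must be a single atom, so up to translation $z=-b+p/(1+e^{-\eta})$. The function $q$ is then a positive constant. It equals one, because $F-z$ is bounded near the pole of $z$. Conversely, $F=\Psi_{h^+}(z)$ is a parametrization, since $z-\Psi_{h^+}(z)\to0$ at infinity. So there is exactly one.

To finish (b), differentiate $S_0(k\Omega)=k^2(S_0(\Omega)-|\Omega|\log k)$ at $k=1$, using~\eqref{eq:S0var}. Since $h-xh'$ vanishes for $h_\varnothing$, this gives $S_0=\cE$.

\smallskip
\emph{Linearization.} Fix the abscissas of the breakpoints. For real $t$,
\[
z(t)=-b+\frac1\pi\Im\int_\ell\frac{F(\xi)\,d\xi}{1-e^{\xi-t}},
\]
and there is a similar formula for $w(t+\ii\pi)$. So these values depend smoothly on $A$, the $t_v$ and the slopes. Consider a first-order variation of a parametrization that preserves the equations. With dots now taken at fixed $\eta$, put
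\[
\Theta:=(\dot Fz'-\dot zF')/F=(\dot Fw'-\dot wF')/F.
\]
Then $\Theta/z'$ and $\Theta/w'$ are the variations of $\log F$ at fixed $z$ and at fixed $w$, respectively. The poles of $\Theta$ at the breakpoints cancel, because the $c_v$ are fixed, so its singularities are at most logarithmic. It decays exponentially at both ends. Its imaginary part is $\pi\dot\rho^+z'$ on the outer line and $\pi\dot\rho^-w'$ on the inner line. These properties determine $\Theta$.

If the slopes are fixed, then $\Theta=0$, and $\chi:=\dot F/F'=\dot z/z'=\dot w/w'$. By~\eqref{eq:near}, $z'$ has no zeros in one closed half of the strip, and $w'$ has none in the other. So $\chi$ is holomorphic in the closed strip and real on both lines. It is bounded, because $F'/F$ has nonzero limits at the ends. Hence $\chi$ is constant, and the variation is a translation.

Modulo translations, the number of unknowns equals the number of breakpoints, which is the number of equations. By the implicit function theorem, every parametrization continues smoothly, and locally uniquely, to nearby polygons.

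\smallskip
\emph{Existence and uniqueness.} Let $\Omega$ range over a compact set of polygons in $\cP^+$ with fixed breakpoints. In this paragraph constants may depend on this set. On $\ell$, the argument of $F$ stays away from $0$ and $\pi$, so $L\lesssim R+M$. If $\min t_v\le t\le\max t_v$, then the interval between $z(t)$ and $w(t+\ii\pi)$ meets $[\min c_v,\max c_v]$, where $v$ runs over the breakpoints. By Lemma~\ref{lem:geom}(a), $R+M\gtrsim1$ for such $t$.

Since $\int(R+M)\,dt=2p$, the $t_v$ lie in an interval of bounded length. Since $R,M\le p$, those on the same line stay apart. The constant $A$ is determined by the condition that $\beta$ has mass $p$. Thus the parametrizations, modulo translation, form a compact set.

It follows that they form a covering of the convex set of polygons in $\cP^+$ with the given breakpoints. We may assume that $0$ is an inner breakpoint. The fiber over a straight shape is then a single point, so the covering has one sheet. The case of $\cP^-$ follows by rotation.

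\smallskip
\emph{Proof of (c).} If $\dot h^-=0$, the properties of $\Theta$ give
\[
\Theta(\eta)=\frac12\int\coth\frac{s-\eta}2\;\dot\rho^+(z(s))\,dz(s)=-\int\frac{\dot h^+(z(s))\,ds}{4\sinh^2\frac{s-\eta}2}.
\]
The variation of $\log\Psi_{h^+}(z)$ at fixed $z$ is $-\int\dot h^+(y)(z-y)^{-2}\,dy$. The two kernel formulas follow.

For a general variation, consider
\begin{equation}\label{eq:U}
\mathcal U:=\ii\pi b+z\log F-z-\int_{-\infty}^\eta\log F\,dz.
\end{equation}
This function is unchanged when $z$ is replaced by $w$. On both lines $\Im\mathcal U=\pi(h-xh')$; this is the intercept function of~\cite{KP}. The integrals of $\mathcal U\Theta$ over the two lines are equal. Their imaginary parts give, with dots again at fixed $x$,
\[
\langle(\log|F|)^{\textstyle\cdot},h-xh'\rangle=\langle\Re\mathcal U,\dot h'\rangle=\langle\log|F|,\,x\dot h'+\dot h\rangle+\langle1,\dot h\rangle.
\]
Substituting in the derivative of $\cE$ gives $\dot\cE=-\langle\log|F|,\dot h\rangle$.

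\smallskip
\emph{Proof of (d).} Since $\arg F$ is bounded, the $L^2$ bound for conjugate functions shows that on either line the integral of $\bigl|\log|F|-\log L(t)\bigr|$ over $[t-1,t+1]$ is $O(1)$. Multiply by $R(t)$, respectively $M(t)$, integrate in $t$, and use $d\lesssim L\lesssim p$. On both sides we get
\[
\int\bigl|\log|F|\bigr|\,dx\le C(p)\int(1+|\log d|)\,dx.
\]
On the segment from $\Omega_0$ to $\Omega_1$ we have $d_\theta\ge(1-\theta)d_0$. Now integrate (c) in $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}
Both $S$ and $\cE$ are invariant under rotation, so for the first equality we may assume $\Omega\in\cP^-$. Choose diagrams $\mu^k\subseteq\la^k\subseteq k\square$, with the first row and column of $\mu^k$ full, whose profiles are within $O(1)$ of those of $k\Omega$.

Apply Proposition~\ref{prop:compare} to $\la^k/\mu^k$ and to $k\square/\mu^k$, with the same small $\delta$. Subtract, rescale, and let $k\to\infty$. Theorem~\ref{thm:main}, the continuity of $S$ and Proposition~\ref{prop:param}(d) give
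\[
S(h^+,h^-)-S(h_\square,h^-)=\cE(h^+,h^-)-\cE(h_\square,h^-).
\]
The polygon $(h_\square,h^-)$ is a rotated straight shape, and on straight shapes both $S$ and $\cE$ equal $S_0$. Hence $S(\Omega)=\cE(\Omega)$.

The derivative of~\eqref{eq:U} is $zF'/F-z'=wF'/F-w'$. It is real on both lines, is bounded at the ends, and has simple poles with residues $\e_vc_v$. Its limit at the left end is $\e_vc_v$ for the left endpoint $v$. Hence $\mathcal U=\sum_v'\e_vc_v\log(e^\eta-\zeta_v)+\mathrm{const}$.

On either side, $H:=\int_{-b}^x\log|F|\,dx$ equals $x\log|F|-x-\Re\mathcal U$. By~\eqref{eq:F}, up to a common additive constant,
\[
H(v)=c_v(\log A-1)+{\sum_{v'\ne v}}'\,\e_{v'}(c_v-c_{v'})\log|\zeta_v-\zeta_{v'}|,
\]
and the sum is absent at the right endpoint. Summation by parts gives $\langle\log|F|,h-xh'\rangle=\sum_v\e_vc_vH(v)$. Since $\sum\e_vc_v=0$ and $\sum\e_vc_v^2=2|\Omega|$, the formula follows. \qed

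\section{Final remarks and open problems}\label{s:final}

\subsection{}
The number $S(\psi/\phi)-1$ is the limit of the same sequence as in~\cite{MPT} and~\cite{Sun}. So it agrees with the values of their variational problems wherever their theorems apply, and Theorem~\ref{thm:closed} evaluates these.

\subsection{}
Theorem~\ref{thm:main} is optimal as a uniform statement, but it can be improved for special families. For the dilations $k\nu$ of a fixed shape it gives the error $O(k)$, while for straight shapes the true error is $O(\log k)$. We expect the same for skew shapes, but we have not proved it.

\subsection{}
By~\eqref{eq:HLF}, straight shapes satisfy $\log V(\nu)\le S(\nu)$. Does this inequality hold for all skew shapes? It would also be interesting to prove an analogue of Theorem~\ref{thm:main} for lozenge tilings of arbitrary simply connected regions.

\end{document}
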